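# Universal three-body recombination on the molecular side of a ¹⁶⁷Er–⁶Li Feshbach resonance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We present an analytic theory of Er-Er-Li recombination in a ¹⁶⁷Er–⁶Li Fermi-Fermi mixture at positive interspecies scattering length $a$. The threshold rate of the zero-range model is obtained in closed form for every partial wave and mass ratio. For Er-Li the Efimov channel is overtaken at nanokelvin temperatures by two even partial waves. These give $K_3=4.41\times10^3\,\mu(k_BT)^2a^8/\hbar^3$, where $\mu$ is the reduced mass, with no three-body parameter. For large mass ratios we sum all partial waves and find $K_3=4\pi^3a^6\,g(a)\,k_BT/\hbar$, where $g$ is the pair correlation function of the heavy atoms. We also derive the first corrections in mass ratio and resonance range. A loss measurement on the wing of a resonance thus determines the elastic scattering length.

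## I. Introduction

Two identical fermions that interact resonantly with a third particle support Efimov states once their mass ratio exceeds 13.6 [1,2]. These states have angular momentum $L=1$, and ¹⁶⁷Er–⁶Li is a leading candidate for their observation. Schäfer, Haruna and Takahashi located 27 Feshbach resonances of this mixture and traced the loss near 455 G to Er-Er-Li collisions [3]. They left two questions open. Their spectra give the width of the loss feature but not the scattering length $a(B)$. The line is also strongly asymmetric, which might or might not signal Efimov states. Both questions call for absolute recombination rates.

The power laws in $a$ and energy were classified by D'Incao and Esry [4]. Exact coefficients are known for the lowest partial wave. Petrov solved the fermionic $L=1$ channel [5,6], and Helfrich, Hammer and Petrov solved the bosonic $L=0$ channel [7]. Finite-temperature loss at $a<0$ was formulated by Petrov and Werner [8]. For heavy fermions, atom-dimer scattering [9] and dipolar trimer spectra [10] have been calculated. Closest to the present work, Emmons *et al.* found numerically that higher partial waves can hide the Efimov minima of heavy *bosons* at $a>0$ [11]. They obtained the threshold coefficients by fitting, and each mixture required a new computation.

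We here derive these coefficients analytically and show that the fermionic mixture is governed at $a>0$ by a rate with no free parameter. We then go beyond the threshold regime and sum all partial waves at finite temperature, in an expansion in the mass ratio.

The model is set up in Sec. II and the rates are derived in Sec. III. Section IV discusses the consequences for experiment and the limits of the results.

## II. Model

We consider two identical fermions of mass $M$ and an atom of mass $m$, with a zero-range heavy-light interaction and reduced mass $\mu$. The heavy atoms do not interact with each other unless stated otherwise. We define

$$
\sin\phi=\frac{M}{M+m},\qquad \epsilon=\cos\phi,\qquad \tau=\frac{2\mu k_BTa^2}{\hbar^2}.
$$

For $a>0$, $\tau$ is the temperature in units of the dimer binding energy. For Er-Li, $M/m=27.752$ and $\epsilon=0.26144$. The gas is nondegenerate, and $K_3n_{\rm Li}n_{\rm Er}^2$ is the number of recombination events per unit volume and time. In derivations we set $\hbar=2\mu=k_B=1$ and write the collision energy as $E=k^2$.

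We use the formulation of Refs. [5,7]. Let $\mathbf y$ point from one heavy atom to the light atom, and let $\epsilon\mathbf x$ point from the center of mass of this pair to the other heavy atom. The kinetic energy is $-\nabla^2_{\mathbf X}$ with $\mathbf X=(\mathbf x,\mathbf y)$. Exchange of the fermions acts as

$$
\hat P:(\mathbf x,\mathbf y)\mapsto(-\mathbf x\sin\phi-\epsilon\mathbf y,\ -\epsilon\mathbf x+\mathbf y\sin\phi).
$$

For an antisymmetric free wave $\psi_0$, the scattering state is

$$
\Psi=\psi_0+(1-\hat P)U,\qquad U(\mathbf x,y)=\frac{e^{-\hat\kappa y}f(\mathbf x)}{4\pi y},\qquad \hat\kappa=\sqrt{-\nabla_{\mathbf x}^2-E-i0}.
$$

The contact condition $\Psi\propto 1/y-1/a$ becomes

$$
\Big(\mathcal L-\frac1a\Big)f=4\pi\psi_0(\mathbf x,0),\qquad \mathcal Lf=\hat\kappa f+4\pi U(-\mathbf x\sin\phi,\epsilon x).\tag{1}
$$

A resonance with range parameter $R^*$ adds $R^*\hat\kappa^2$ to $\mathcal L$ [12]. We first take $R^*=0$.

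For $a>0$, let $\chi$ be the atom-dimer solution of the homogeneous equation in one partial wave. We normalize its incoming part to that of $\sqrt{2/\pi ap}\,\sin(px+\delta)Y_{LM}/x$, with $p^2=E+a^{-2}$. This is the normalization to $\delta(1/a-1/a')$. The outgoing Green function of Eq. (1) gives $f\to Ae^{ipx}Y_{LM}/x$ with $|A|^2=32\pi^3|\langle\chi|\psi_0\rangle|^2/ap$. The overlap is taken at $y=0$, without conjugating the radial function.

The dimer function $e^{-y/a}/4\pi y$ has squared norm $a/8\pi$, the velocity is $2p$, and either fermion can be bound. The dimer flux is therefore

$$
J=16\pi^2\sum_{LM}|\langle\chi|\psi_0\rangle|^2 .\tag{2}
$$

For $R^*>0$ the closed-channel weight cancels between the dimer norm and the normalization of $\chi$, so Eq. (2) is unchanged. By reciprocity, the same overlap gives the breakup amplitude of any homogeneous solution.

The thermal rate has two equivalent forms [8]:

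$$
K_3=\frac{\epsilon^3}{2}\langle J\rangle=K_u\int_0^\infty\frac{dE}{T}\,e^{-E/T}\sum_L(2L+1)P_L(E),\qquad K_u=\frac{4\pi^2\epsilon^3\hbar^5}{\mu^3(k_BT)^2}.\tag{3}
$$

The first is a Boltzmann average over $\psi_0=(1-\hat P)e^{i\mathbf k\cdot\mathbf X}/\sqrt2$. In the second, $P_L$ is the recombination probability summed over the incoming channels with given $L$ and projection. In an Efimov channel the flux into deep dimers must be added.

## III. Results

We begin with an overview of all partial waves at threshold. At $E=0$, put $x=X\sin\beta$ and $y=X\cos\beta$. The function $U=X^{s-2}w(\beta)Y_{LM}(\hat{\mathbf x})/(\sin\beta\cos\beta)$ is harmonic for $y>0$ when

$$
w''+\Big[s^2-\frac{L(L+1)}{\sin^2\beta}\Big]w=0,\qquad w(0)=0 .
$$

Expanding $U$ at $y\to0$ gives $\mathcal L\,x^{s-1}Y_{LM}=\Lambda_L(s)\,x^{s-2}Y_{LM}$, where

$$
\Lambda_L(s)=\frac{1}{w(\pi/2)}\Big[w'(\pi/2)+(-1)^L\frac{w(\phi)}{\sin\phi\cos\phi}\Big].\tag{4}
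$$

For $L=0,1,2$ the solutions are

$$
\begin{aligned}
w_0&=\sin s\beta,\qquad w_1=\cot\beta\,\sin s\beta-s\cos s\beta,\\
w_2&=(3\cot^2\beta+1-s^2)\sin s\beta-3s\cot\beta\,\cos s\beta .
\end{aligned}
$$

Where one of them vanishes identically, its derivative in $s$ is used.

The function $\Lambda_L$ is even and analytic for $|\mathrm{Re}\,s|<\nu$. Here $\nu=L+2$ for $L\ge1$, while $\nu=4$ for $L=0$ because antisymmetry cancels the pole at $s=2$. On the imaginary axis $s=it$, both $w$ and $w'$ can be chosen positive, and $w'/w$ increases with $t^2$. Hence $\Lambda_L(it)>0$ for even $L$. For odd $L$ the ratio $w(\phi)/w'(\pi/2)$ decreases with $t^2$, so there is one pair of zeros $\pm is_0$ with $s_0>0$ exactly when $\Lambda_L(0)<0$. This is the Efimov case. We exclude the isolated mass ratios with $\Lambda_L(0)=0$.

We now solve $\mathcal L\chi=\chi$, in units $a=1$. This generalizes the calculations of Refs. [5,7], and similar difference equations have been used for three identical bosons [13]. The moments $F(s)=\int_0^\infty x^{s+1}\chi(x)\,dx$ of the radial function, with the oscillating part Abel-summed, must obey

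$$
F(s)=\Lambda_L(s)F(s-1).\tag{5}
$$

Without the exchange term the solution is $\sqrt{2/\pi}\,j_L(x)$, whose moments are

$$
F_0(s)=2^{s+1/2}\,\Gamma\Big(\frac{L+2+s}{2}\Big)\Big/\Gamma\Big(\frac{L+1-s}{2}\Big).
$$

Let $\lambda(s)=\Lambda_L(s)F_0(s-1)/F_0(s)$. In a non-Efimov channel, $\lambda(it)$ is positive and even, and it tends to 1 exponentially. For $-1<\mathrm{Re}\,s<0$ we set

$$
F=F_0\,e^{I},\qquad I(s)=\frac12\int_{-\infty}^{\infty}dt\,\ln\lambda(it)\,\cot\pi(it-s).\tag{6}
$$

The boundary values of $I$ on the two edges of the strip differ by $\ln\lambda$. Thus Eq. (5) holds, and it continues $F$ beyond the strip. The poles on the left produce only the regular short-distance powers. On the right there is no pole before $s=\nu$, so the nonoscillating tail of $\chi$ is $O(x^{-\nu-2})$.

Since $I(-1-s)=-I(s)$, we have $F(s)F(-1-s)=1$. On the line $\mathrm{Re}\,s=-1/2$ this says $|F|=1$, which is the required normalization by the Mellin-Plancherel formula. At $s=0$ it combines with Eq. (5) to give $F(0)^2=\Lambda_L(0)$. Iterating Eq. (5), we find

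$$
F(\nu-1)^2=\Pi_L,\qquad \Pi_L\equiv|\Lambda_L(0)|\prod_{j=1}^{\nu-1}\Lambda_L(j)^2 .\tag{7}
$$

The lowest incoming wave is $\psi_0=X^{-2}J_\nu(kX)\,\mathcal Y$, where $\mathcal Y$ is a normalized hyperspherical harmonic. Its incoming flux is $1/\pi$. For $L\geq1$ the harmonic is built from $(1-\hat P)x^LY_{LM}$, and for $L=0$ from $(1-\hat P)(x^2-y^2)$. In the two unsymmetrized polynomials, $\hat P$ has expectation values $(-\sin\phi)^L$ and $1-2\epsilon^2$, respectively. At $y=0$ we then have $\mathcal Y=c_LY_{LM}$ with

$$
c_0^2=\frac{16\epsilon^2}{\pi^2},\qquad c_{L\ge1}^2=\frac{[1-(-\sin\phi)^L]\,(L+2)!}{2\pi^{3/2}\,\Gamma(L+3/2)} .
$$

As $k\to0$, the overlap in Eq. (2) tends to $c_L(k/2)^\nu F(\nu-1)/\nu!$. Because of the tail found above, the region $x\sim1/k$ and the higher harmonics contribute amplitudes smaller by a factor $k$. The exact threshold law in every non-Efimov channel is therefore

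$$
P_L\simeq W_L\,(ka)^{2\nu},\qquad W_L=\frac{16\pi^3c_L^2}{4^\nu(\nu!)^2}\,\Pi_L .\tag{8}
$$

For equal masses it gives $W_1=0.0600$ and $K_3=148\,(3k_BT/2)\,a^6/\hbar$, which is Petrov's result [5].

To compare the channels we also need the Efimov case. The dependence on short-range parameters has the form found in Ref. [7], and we derive it here to fix its normalization. Let $\hat I$ be the integral in Eq. (6) formed with $\lambda(it)(1+t^2)/(t^2-s_0^2)>0$, and define

$$
Z(s)=F_0\,e^{\hat I}\,\frac{\Gamma(s+1+is_0)\,\Gamma(s+1-is_0)\,\Gamma(1-s)}{2\pi\,\Gamma(s+2)} .
$$

The recurrence and reflection formulas of the gamma function give

$$
Z(s)=-\Lambda_L(s)Z(s-1),\qquad Z(s)Z(-1-s)=\frac{1}{4(\sin^2\pi s+\sinh^2\pi s_0)} .
$$

Thus $Z$ solves the problem for $a=-1$, and $Z(\nu-1)^2=\Pi_L/(4\sinh^2\pi s_0)$. Its poles at $s=-1\mp is_0$ are the short-distance waves $x^{-1\pm is_0}$.

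For $a=+1$ the solutions are $F_\pm=Ze^{\pm i\pi s}$. Each has modulus 1 at one end of the line $\mathrm{Re}\,s=-1/2$ and vanishes at the other. They describe an outgoing ($+$) and an incoming ($-$) atom-dimer wave, whose flux we take as the unit.

Any three-body parameter and inelasticity select a combination $F_--zF_+$ with $|z|\le1$. Its breakup gives the probability of forming a shallow dimer, with weight $|1-z|^2$. A wave entering from the deep-dimer channels is a multiple of $F_+$, with total weight $1-|z|^2$ by unitarity. The sum of the two is

$$
P_L\simeq W_L(ka)^{2\nu}\,\frac{1-\mathrm{Re}\,z}{2\sinh^2\pi s_0}\ \le\ \frac{W_L(ka)^{2\nu}}{\sinh^2\pi s_0}\qquad(a>0).\tag{9}
$$

For $a<0$, let $j$ be the flux of either short-distance wave in $Z$. In $F_+$ their amplitudes are multiplied by $e^{\pm\pi s_0}$, so flux conservation requires $2j\sinh2\pi s_0=1$. A wave leaving the origin thus reaches the three-atom continuum with probability $W_L(ka)^{2\nu}\coth\pi s_0$. Summing the repeated reflections, as in Eq. (37) of Ref. [8], gives

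$$
P_L\simeq W_L(ka)^{2\nu}\,\Phi\,\coth\pi s_0,\qquad \Phi=\frac{\sinh\eta\cosh\eta}{\sin^2[s_0\ln(a/a_-)]+\sinh^2\eta}\qquad(a<0).\tag{10}
$$

Here $a_-$ is the position of an Efimov resonance and $\eta>0$ is the inelasticity.

**Table I.** Equations (4), (7) and (8) evaluated for ¹⁶⁷Er–⁶Li. The $L=1$ channel has $s_0=1.593$ and $\sinh^2\pi s_0=5.5\times10^3$.

| $L$ | $\nu$ | $\Lambda_L(0)$ | $\Lambda_L(1)$ | $\Lambda_L(2)$ | $\Lambda_L(3)$ | $\Pi_L$ | $W_L$ |
|---|---|---|---|---|---|---|---|
| 0 | 4 | 3.932 | 3.825 | 3.482 | 2.779 | $5.39\times10^3$ | 2.01 |
| 1 | 3 | −0.990 | −1.481 | −3.692 | pole | 29.6 | 5.08 |
| 2 | 4 | 4.517 | 4.423 | 4.127 | 3.564 | $1.912\times10^4$ | 2.85 |

The coefficients for Er-Li are listed in Table I. Partial waves with $L\ge3$ start at order $(ka)^{10}$. Inserting Eq. (8) into Eq. (3), we obtain for any mass ratio

$$
K_3^{\rm even}\simeq\frac{8\pi^3}{3}\,\epsilon^5\,(\Pi_0+2\Pi_2)\,\frac{\mu(k_BT)^2a^8}{\hbar^3}.\tag{11}
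$$

For Er-Li the numerical prefactor is $4.41\times10^3$. The leading terms of the three contributions are

$$
\begin{aligned}
a>0:&\qquad K_3^{\rm even}\simeq390\,K_u\tau^4,\qquad K_3^{L=1}\le0.017\,K_u\tau^3,\\
a<0:&\qquad K_3\simeq91\,\Phi\,K_u\tau^3 .
\end{aligned}\tag{12}
$$

At $a>0$ the even waves exceed the Efimov term once $\tau>4.3\times10^{-5}$, whatever the three-body parameter and inelasticity. At $a=500\,a_0$, with $a_0$ the Bohr radius, this is 2.5 nK. At 1 μK their leading term is at least about 400 times larger.

We therefore turn to the even waves at finite temperature. We let $\epsilon\to0$ at fixed $R^*/a$ and fixed

$$
u=\tau/\epsilon^2\simeq Mk_BTa^2/\hbar^2 .
$$

In this limit no partial wave can be dropped. The natural coordinate is the heavy-heavy separation $\mathbf r=\epsilon\mathbf x$, and $\hat\kappa^2=-\epsilon^2\nabla_{\mathbf r}^2-E$ is of order $\epsilon^2$.

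For even $f$, the exchange term of Eq. (1) is $e^{-y\hat\kappa}f/y$, evaluated at position $\mathbf r\sin\phi$ and $y=r$. On expansion, its term linear in $\hat\kappa$ cancels the direct term, leaving

$$
\mathcal L=\frac1r-\epsilon^2\,\nabla\!\cdot h\nabla-Eh+O(\epsilon^3),\qquad h=\frac r2+R^* .\tag{13}
$$

The leading term equals $1/a$ on the sphere $r=a$. There the antisymmetric state of the light atom enters the continuum and becomes a narrow $p$-wave resonance, as is known from the two-center problem [14,15]. A captured Li atom pushes the Er atoms apart and so becomes bound. For odd $f$ the leading term is $-1/r$, and no such sphere exists at $a>0$. The odd waves thus do not contribute to the expansion, in line with the exponential suppression in Eq. (9).

The operator (13) is Hermitian to the order shown. Equations (2) and (3) then become

$$
K_3=8\pi^2\,\mathrm{Tr}\big[\rho\,\delta(\mathcal L-1/a)\big],\tag{14}
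$$

where the trace is over $d^3r$ and $\rho$ is the even part of $\langle\psi_0\psi_0^*\rangle$ at $y=0$. Averaging the plane waves gives exactly

$$
\rho(\mathbf r,\mathbf r')=e^{-T(r^2+r'^2)/4\epsilon^2}\,[\cosh\zeta-\cosh(\zeta\sin\phi)],\qquad \zeta=\frac{T\,\mathbf r\cdot\mathbf r'}{2\epsilon^2}.
$$

The derivative term of Eq. (13) may be treated as a perturbation in Eq. (14). To see this, write the delta function as a Fourier integral of $e^{-i\mathcal Lt}$. Near $r=a$ the force $1/r^2$ raises the momentum linearly in $t$, and the outgoing wave meets no further turning point. Its overlap with the smooth kernel $\rho$ therefore dies out while $t$ and the momentum are still of order one.

For the calculation let $u=Tr^2/\epsilon^2$, $D=u(1-e^{-u})$ and $\theta=u\,\partial_u$. Write $\rho_d=\rho(\mathbf r,\mathbf r)$. A factor $E$ inside the thermal average turns $\rho_d$ into $\rho_E=(3T+T^2\partial_T)\rho_d$. To the order needed,

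$$
\rho_d=\frac{\epsilon^2}{8}\Big[\Big(1+\frac{\epsilon^2}{4}\Big)D-\frac{\epsilon^2}{8}u^2(1+e^{-u})\Big],
$$

$$
Q\equiv\epsilon^2\,\nabla\!\cdot\!\nabla'\rho\,\big|_{\mathbf r'=\mathbf r}-\rho_E=\frac{\epsilon^4}{8r^2}\Big[(\theta^2+2\theta)D-u\Big(\theta+\frac32\Big)D\Big].
$$

For a test function $\varphi$, the first-order change of $\varphi(\mathcal L)$ is the kernel of the perturbation times the divided difference of $\varphi$ between $v=1/r$ and $v'=1/r'$. Hence

$$
\mathrm{Tr}[\rho\,\varphi(\mathcal L)]=\int d^3r\,\Big\{\rho_d\varphi+h\Big[Q\varphi'+\frac{\epsilon^2}{2}\nabla v\!\cdot\!\nabla\rho_d\,\varphi''+\frac{\epsilon^2}{6}|\nabla v|^2\rho_d\,\varphi'''\Big]\Big\},
$$

with $\varphi$ evaluated at $v$. We use $d^3r=4\pi r^4|dv|$ and integrate by parts. Each step maps $r^nH(u)$ to $r^{n+1}(n+2\theta)H(u)$. Setting $r=a$ yields

$$
K_3=4\pi^3\,\frac{k_BT}{\hbar}\,a^6\Big[1-e^{-u}+\epsilon^2\Big(G_1+\frac{R^*}{a}G_2\Big)+\dots\Big],\tag{15}
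$$

where the omitted terms begin at third order in $\epsilon$ and

$$
\begin{aligned}
uG_1&=\tfrac14D-\tfrac18u^2(1+e^{-u})+(3+2\theta)\big[\tfrac16(1+3\theta-\theta^2)D-\tfrac14u(3+2\theta)D\big],\\
uG_2&=2(1+\theta)\big[\tfrac13\theta(4-\theta)D-u(\theta+\tfrac32)D\big].
\end{aligned}
$$

Carrying out the derivatives gives

$$
\begin{aligned}
G_1&=\tfrac{11}{4}-\tfrac{71}{8}u-e^{-u}\big(\tfrac{11}{4}-\tfrac{77}{8}u+\tfrac{11}{2}u^2-\tfrac23u^3\big),\\
G_2&=4-15u-e^{-u}\big(4-19u+11u^2-\tfrac43u^3\big).
\end{aligned}\tag{16}
$$

The exact threshold law provides an independent check. For $u\to0$ and $R^*=0$, the bracket in Eq. (15) becomes $u(1+\tfrac72\epsilon^2)$. On the other hand, Eq. (4) gives for even $L$

$$
\epsilon\Lambda_L(s)=1+\tfrac12\epsilon^2\,[1+L(L+1)-s^2]+O(\epsilon^3).
$$

Therefore $\epsilon^7\Pi_0\simeq1-\tfrac{21}2\epsilon^2$ and $\epsilon^7\Pi_2\simeq1+\tfrac{21}2\epsilon^2$, and Eq. (11) reproduces both the prefactor and the coefficient $7/2$. For Er-Li, $1+\tfrac72\epsilon^2=1.239$, while the exact factor is 1.214.

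The leading term of Eq. (15) is independent of $R^*$, and $1-e^{-u}$ is the pair correlation function of ideal fermions at distance $a$. This relation is more general. A heavy-heavy potential of order $\hbar^2/Ma^2$ near $r=a$ changes $\hat\kappa^2$ only at order $\epsilon^2$, so it leaves the term $1/r$ intact. The even part of $\psi_0$ is, up to a phase, the heavy-pair wave function times $\mathbf k_{\rm Li}\cdot\mathbf r/2$. Hence $\rho_d=Tr^2g(\mathbf r)/8$ at leading order, and Eq. (14) gives the rate of Er-Li dimer formation as

$$
K_3=4\pi^3\,\frac{k_BT}{\hbar}\,a^6\,g(a),\tag{17}
$$

where $g(a)$ is averaged over directions. The first-order effect of the Er-Er dipolar force is a rank-two tensor and drops out of this average.

Finally, we follow the wing toward the pole. When $\tau\sim\epsilon^{1/2}$, the Li atom can escape again before the Er atoms separate. This is described by the term $-r^2\hat\kappa^3/6$ omitted from Eq. (13), and the problem becomes that of Demkov's theory of detachment [14].

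Set $a=1$. Near $r=1$ we have $\hat\kappa^2=p^2-E_r$, where $E_r=E-\epsilon^2L^2$ is the radial energy and $r-1=i\epsilon\,\partial_p$. The homogeneous equation reduces to

$$
i\epsilon\,\partial_p\chi=\big[(\tfrac12+R^*)\kappa^2-\tfrac16\kappa^3\big]\chi .
$$

Only the interval $p^2<E_r$, where $\kappa^3=i(E_r-p^2)^{3/2}$, changes $|\chi|$. Integration across it gives $P_L=1-\exp(-\pi E_r^2/8\epsilon)$ for $E_r>0$. The sum over even $L$ becomes $\int_0^E dE_r/2\epsilon^2$. Inserting this into Eq. (3) and joining it to Eq. (15), we obtain at leading order for $\epsilon,\tau\ll1$

$$
K_3\simeq4\pi^3\frac{k_BT}{\hbar}a^6\,(1-e^{-u})\int_0^\infty d\xi\,e^{-\xi}\,\frac{1-e^{-b\xi^2}}{2b},\qquad b=\frac{\pi\tau^2}{8\epsilon}.\tag{18}
$$

The integral tends to 1 for $b\to0$, so the two regimes match. For large mass ratios the rate passes from $a^8T^2$ to $a^6T$ at $\tau\sim\epsilon^2$, and then to $a^2/T$ at $\tau\sim\epsilon^{1/2}$.

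## IV. Summary and Prospects

We have obtained three results. First, Eqs. (8)–(10) give the threshold rate in every partial wave. The $L=1$ channel continues known work [5–7], while to our knowledge the coefficients of the others are new. Second, recombination of ¹⁶⁷Er–⁶Li at $a>0$ is carried by even partial waves above a few nanokelvin and needs no three-body parameter. Third, Eqs. (15)–(18) sum these waves at finite temperature and relate the rate to the Er pair correlation function.

The threshold derivation also covers heavy bosons. One reverses the sign of the exchange terms in Eq. (4) and in $c_{L\ge1}^2$, and uses the latter formula with $\nu=L+2$ for all $L$. This gives the leading coefficients that were fitted in Ref. [11].

For experiment, the main consequence is a way to obtain $a(B)$ from loss alone. At $a=500\,a_0$ and 1 μK, Eq. (11) gives $1.7\times10^{-27}\,\mathrm{cm^6\,s^{-1}}$. Equation (15) with $R^*=0$ lowers this to $1.2\times10^{-27}\,\mathrm{cm^6\,s^{-1}}$, a Li lifetime of about 8 s at an Er density of $10^{13}\,\mathrm{cm^{-3}}$. In the $a^8$ regime, an error of a factor of two in $K_3$ changes the inferred scattering length by only 9%. A scan of this wing would thus give the pole position and the elastic strength of the 455 G resonance.

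Equation (12) also bears on the asymmetry. At equal $|a|$, the leading rates on the two wings are in the ratio $K_3^{\rm even}(a>0)/K_3(a<0)=4.3\,\tau/\Phi$. The wings are strongly unequal even for $\Phi=1$, where absorption has erased every trimer resonance. An asymmetric line is therefore not by itself evidence of an Efimov resonance. The search for one should concentrate on $a<0$, since the Efimov oscillations at $a>0$ lie far below the even-wave background.

These results have limits. The threshold laws are exact within the zero-range model, but Eq. (12) compares only leading terms, and we have not calculated the thermal correction to the small $L=1$ rate. Equations (15)–(18) are asymptotic expansions without a rigorous bound on the remainder. Their corrections in $\tau$ have large coefficients, so for Er-Li they should be used quantitatively only for $\tau\lesssim0.03$. Short-range background loss and Er-Er Feshbach resonances are not included.

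The coefficient measured at 455.0 G, $2(1)\times10^{-22}$ in units that we read as $\mathrm{cm^6\,s^{-1}}$ [3], is comparable to the $L=1$ unitarity limit [8], $3K_u=2.0\times10^{-22}\,\mathrm{cm^6\,s^{-1}}$ at 0.9 μK. It belongs to the core of the line, so we do not extract a resonance strength from it. That step requires decay measurements further out on the wing.
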